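\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem*{note}{Note}

\title{Ungraded classification of completed Leavitt path algebras}
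\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Laurent series completions of the Leavitt path algebras of two non-trivial primitive graphs are Morita equivalent, as abstract rings, if and only if the adjacency matrices are strong shift equivalent. No grading, involution, diagonal or topology is assumed to be preserved, and the ground field is arbitrary. More generally, we complete a Leavitt path algebra along an ideal of the path algebra whose quotient $\Lambda$ is finite dimensional and has finite global dimension. We prove that the result is the Laurent series ring of an essentially unique graded ring. It follows that $\det(1-A_E)$, multiplied by the Cartan determinant of $\Lambda$, is a Morita invariant of the completion. This gives a ring theoretic characterization of flow equivalence and a reformulation of the Cartan determinant conjecture.
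\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $E$ a finite graph with adjacency matrix $A_E$, and $L(E)$ its Leavitt path algebra over $k$. The classification problem for these algebras asks how much of the shift of finite type defined by $E$ can be read off from $L(E)$; see \cite{survey}.

For graded algebras the answer is now known. Hazrat conjectured that the graded Grothendieck group is a complete invariant \cite{hazrat}, and Arnone \cite{arnone} and Va\v{s} \cite{vas} proved that this functor is full. Bilich and Dor-On then disproved the conjecture by combining the examples of Kim and Roush \cite{KR} with the following result.

\begin{thm}[\cite{BD}]\label{thm:BD}
Let $E$ and $F$ be finite graphs without sinks or sources. Then $L(E)$ and $L(F)$ are graded Morita equivalent if and only if $A_E$ and $A_F$ are strong shift equivalent.
\end{thm}

Without the grading, the main problem is the algebraic Kirchberg--Phillips question \cite{ALPS}: does a purely infinite simple algebra $L(E)$ remember the sign of $\det(1-A_E)$? By a theorem of R{\o}rdam \cite{rordam}, its $C^*$-completion does not.

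In this article we study the same question for non-archimedean completions, which exist over every field. The simplest one is the ring of Laurent series
\[
\hL(E)=\Bigl\{\sum_{n\ge n_0}a_n : n_0\in\Z,\ a_n\in L(E)_n\Bigr\}.
\]
For these rings the grading hypothesis in Theorem \ref{thm:BD} can be dropped. If $A$ is irreducible of period $p$, we write $A^\flat$ for a primitive diagonal block of $A^p$. Thus $A^\flat=A$ when $A$ is primitive.

\begin{thm}[Theorem \ref{thm:sse}]\label{thm:i1}
Let $E$ and $F$ be irreducible, non-trivial graphs. The rings $\hL(E)$ and $\hL(F)$ are Morita equivalent if and only if $A_E^\flat$ and $A_F^\flat$ are strong shift equivalent.
\end{thm}

The algebra $L(E)$ has many other completions. Let $J$ be the ideal of the path algebra $kE$ generated by the edges. We call an ideal $I\subset kE$ \emph{regular} if $J^N\subset I\subset J$ for some $N$ and $kE/I$ has finite global dimension. Such an ideal defines a filtration of $L(E)$, with completion $\hL_I(E)$ and associated graded ring $\gr_IL(E)$. For $I=J$ these are $\hL(E)$ and $L(E)$. In general $I$ is not homogeneous, and the grading of $L(E)$ bears no relation to this filtration. In the next statement, $R^\flat$ is a full corner of the graded ring $R$ with its degrees divided by the period; see Definition \ref{defn:cyclic}.

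\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{coro:det}]\label{thm:i2}
Let $E$ and $F$ be irreducible, non-trivial graphs, and let $I\subset kE$ and $I'\subset kF$ be regular ideals. The following statements are equivalent.
\begin{itemize}
\item[i)] The rings $\hL_I(E)$ and $\hL_{I'}(F)$ are Morita equivalent.
\item[ii)] The rings $(\gr_IL(E))^\flat$ and $(\gr_{I'}L(F))^\flat$ are graded Morita equivalent.
\end{itemize}
If they hold, and $C$ and $C'$ are the Cartan matrices of $kE/I$ and $kF/I'$, then
\[
\coker(1-A_E)\cong\coker(1-A_F),\qquad \det C\cdot\det(1-A_E)=\det C'\cdot\det(1-A_F).
\]
\end{thm}

Eilenberg showed that $\det C=\pm1$ \cite{eilenberg}, and the Cartan determinant conjecture predicts that $\det C=1$. The conjecture is known in global dimension at most two \cite{zacharia}, for positively graded algebras whose radical is the part of positive degree \cite{wilson}, and for algebras of finite representation type \cite{enomoto,chenguo}. So along ideals of these kinds the completion remembers the sign of $\det(1-A_E)$, and the analogue of R{\o}rdam's theorem fails over every field. Corollary \ref{coro:cartan} restates the conjecture itself in terms of completions. Zacharia's theorem also gives the following unconditional result.

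\begin{thm}[Theorem \ref{thm:flow}]\label{thm:i3}
Two irreducible, non-trivial graphs $E$ and $F$ are flow equivalent if and only if $\hL(E)$ and $\hL(F)$ are Morita equivalent to completions of a single algebra $L(G)$, with $G$ irreducible and non-trivial, along regular ideals whose quotients have global dimension at most two.
\end{thm}

The proof of Theorem \ref{thm:i2} starts with an automatic boundedness lemma, which combines completeness with proper infiniteness. It allows us to compare the two filtrations by Asano's method for equivalent maximal orders (see \cite[Chapter 5]{MR}). Two further classical ideas are used. One is that the modules $I^m/I^{m+1}$ are syzygies (see \cite{BK}). The other is lifting along nilpotent extensions, as for the quasi-free algebras of Cuntz and Quillen \cite{CQ}. The passage from graded Morita equivalence to strong shift equivalence in Theorem \ref{thm:i1} is Theorem \ref{thm:BD}.

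Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:rigid} we prove a rigidity theorem for complete filtered rings and deduce Theorem \ref{thm:i1}. The filtration attached to a regular ideal is studied in Section \ref{sec:adic}. Theorems \ref{thm:i2} and \ref{thm:i3} are proved in Sections \ref{sec:class} and \ref{sec:flow}.

\begin{note}
We do not settle the algebraic Kirchberg--Phillips question for the uncompleted algebras, nor the Cartan determinant conjecture. Our results apply to an isomorphism $L(E)\cong L(F)$ only when it is a homeomorphism for the topologies defined by some pair of regular ideals.
\end{note}

\begin{nota}
Rings are unital, modules are right modules unless stated otherwise, and integer matrices act on row vectors. A product of additive subgroups is the additive span of the products of their elements. Morita equivalences are not assumed to be $k$-linear.
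\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
All graphs are finite, and $(A_E)_{v,w}$ is the number of edges from $v$ to $w$. A graph is \emph{irreducible} if it is strongly connected and has an edge. It is \emph{non-trivial} if it is not a single cycle.

If $E$ is irreducible of period $p$, fix one of its $p$ cyclic classes of vertices. Let $E^\flat$ be the graph on that class whose edges are the paths of length $p$, and put $A_E^\flat=A_{E^\flat}$. Different classes give strong shift equivalent matrices.

Franks' theorem \cite{franks} says that irreducible, non-trivial graphs $E$ and $F$ are flow equivalent if and only if $\coker(1-A_E)\cong\coker(1-A_F)$ and $\det(1-A_E)=\det(1-A_F)$.

\subsection{Leavitt path algebras}
We follow the conventions of \cite{lpabook}. The path algebra $kE$ is a subalgebra of $L(E)$. If $E$ has no sinks, then $L(E)$ is strongly graded and
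\begin{equation}\label{eq:ck}
1=\sum_{|\alpha|=m}\alpha\alpha^*,\qquad \alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)\quad(|\alpha|=|\beta|=m).
\end{equation}
If $E$ is irreducible and non-trivial, then $L(E)$ is simple. By the graded uniqueness theorem, a graded homomorphism out of $L(E)$ that kills no vertex is injective.

The algebra $kE$ is hereditary. Every finitely generated projective $kE$-module is a direct sum of modules $v\,kE$ with $v\in E^0$, and the multiplicities are unique \cite[Section 1]{AB}.

\subsection{Graded rings}
Two $\Z$-graded rings are \emph{graded Morita equivalent} if they are linked by a Morita context of graded bimodules with surjective, degree preserving pairings. Equivalently, there is an equivalence between their categories of graded modules that commutes with the shifts \cite[Section 2.3]{hazratbook}.

If $R$ is strongly graded, then $K_0^{\gr}(R)=K_0(R_0)$, and the shift acts by $\sigma[M]=[M\otimes_{R_0}R_1]$. The pair $(K_0(R_0),\sigma)$ is therefore a graded Morita invariant.

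We write $\widehat R=\bigcup_{n_0}\prod_{n\ge n_0}R_n$. Applying this construction to the bimodules of a graded context shows that if $R$ and $R'$ are graded Morita equivalent, then $\widehat R$ and $\widehat{R'}$ are Morita equivalent.

\subsection{Filtered rings}
A \emph{strong filtration} on a nonzero ring $\cA$ is a decreasing family $(\cF^n)_{n\in\Z}$ of additive subgroups, with union $\cA$ and intersection $0$, such that
\[
\cF^m\cF^n\subset\cF^{m+n},\qquad 1\in\cF^1\cF^{-1}\cap\cF^{-1}\cF^1.
\]
Then $\cF^m\cF^n=\cF^{m+n}$, the groups $\cF^n$ are pairwise distinct, and $\gr\cA=\bigoplus\cF^n/\cF^{n+1}$ is strongly graded. We put $\cO=\cF^0$ and call $\cO/\cF^1$ the \emph{residue ring}. A subset of $\cA$ is \emph{bounded} if it lies in some $\cF^n$.

The completion $\varprojlim\cA/\cF^n$ is strongly filtered and has the same associated graded ring. If $\cA$ is complete, then $1+\cF^1$ consists of units of $\cO$, and idempotents lift from the residue ring to $\cO$. In particular, an ideal of $\cO$ that maps onto the residue ring equals $\cO$.

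\section{Morita equivalences of complete filtered rings}\label{sec:rigid}

\begin{defn}
A strongly filtered ring $\cA$ is \emph{contracting} if there are $x,y\in\cF^1$ and $x',y'\in\cA$ such that $x'x=y'y=1$ and $x'y=y'x=0$.
\end{defn}

\begin{defn}\label{defn:cyclic}
A strongly graded ring $R$ is \emph{cyclic of period $p$} if $R_0$ is a product of $p$ simple rings whose units $e_i$, $i\in\Z/p$, satisfy $R_1e_i=e_{i+1}R_1$. In that case $e_0R_ne_0=0$ unless $p$ divides $n$. We let $R^\flat$ be the ring $e_0Re_0$ with the strong grading $R^\flat_n=e_0R_{pn}e_0$.
\end{defn}

\begin{lem}\label{lem:corner}
Let $\cA$ be complete and strongly filtered, with $R=\gr\cA$ cyclic of period $p$. Let $e\in\cO$ be an idempotent lifting $e_0$. Then $e$ is full in $\cA$, and the groups $e\cF^{pn}e$ form a complete strong filtration of $e\cA e$ with associated graded ring $R^\flat$.
\end{lem}

\begin{proof}
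The ideal $\sum_j\cF^je\cF^{-j}$ of $\cO$ maps onto $\sum_jR_je_0R_{-j}=R_0$. Hence it equals $\cO$, and $e$ is full. If $p\nmid j$, then $e\cF^je=e\cF^{j+1}e$, which identifies the associated graded ring. The two products of $e\cF^pe$ and $e\cF^{-p}e$ are ideals of $e\cO e$ that map onto $R_0^\flat$, so both contain $e$.
\end{proof}

In what follows, a Morita context between $\cA'$ and $\cA$ consists of an $\cA'$-$\cA$-bimodule $U$ and an $\cA$-$\cA'$-bimodule $V$, with pairings written as products, such that $UV=\cA'$ and $VU=\cA$. Primes refer to the filtration of $\cA'$.

\begin{lem}\label{lem:bounded}
Let $\cA$ and $\cA'$ be strongly filtered rings, with $\cA'$ complete and contracting. Let $(U,V)$ be any Morita context between them. Then $v\cO'u$ is bounded in $\cA$ for all $u\in U$ and $v\in V$.
\end{lem}

\begin{proof}
Take $x,y,x',y'\in\cA'$ as in the definition. For $n\ge0$ put $s_n=x^ny$ and $s_n'=y'x'^{\,n}$. Then $s_n\in\cF'^{\,n+1}$ and $s'_ms_n=\delta_{m,n}$. Write $1_{\cA'}=\sum_{i=1}^ru_iv_i$, and choose integers $c_n$ such that $vs_n'u_i\in\cF^{-c_n}$ for all $i$.

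Suppose that $v\cO'u$ is unbounded. Choose $a_n\in\cO'$ with $va_nu\notin\cF^{-c_n-n}$. The series $a=\sum_ns_na_n$ converges in $\cA'$. Since multiplication is continuous, $s'_na=a_n$. Choose $c$ with $v_iau\in\cF^{-c}$ for all $i$. Then
\[
va_nu=\sum_{i=1}^r(vs_n'u_i)(v_iau)\in\cF^{-c_n-c},
\]
which is a contradiction for $n\ge c$.
\end{proof}

\begin{lem}\label{lem:bimod}
Let $\cA$ be complete and strongly filtered, with simple residue ring. Every nonzero bounded $\cO$-subbimodule $H\subset\cA$ equals $\cF^n$ for some $n$.
\end{lem}

\begin{proof}
Let $n$ be the largest integer with $H\subset\cF^n$. Then $\cF^{-n}H$ is an ideal of $\cO$ that is not contained in $\cF^1$. It maps onto the simple residue ring, so it equals $\cO$. Thus $H=\cF^n$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\cA$ and $\cA'$ be complete, contracting, strongly filtered rings whose associated graded rings are cyclic. If $\cA$ and $\cA'$ are Morita equivalent, then $(\gr\cA)^\flat$ and $(\gr\cA')^\flat$ are graded Morita equivalent.
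\end{thm}

\begin{proof}
Let $(U,V)$ be a Morita context. By Lemma \ref{lem:bounded}, all the sets $v\cO'u$ and $u\cO v$ are bounded. Let $e$ and $e'$ be the full idempotents of Lemma \ref{lem:corner}. Then $(e'Ue,eVe')$ is a Morita context between the corners, and it has the same boundedness property. From now on we use only this property and completeness. So we may assume that both residue rings are simple.

Choose finitely many $u_i\in U$ and $v_j\in V$ such that $1_{\cA}$ is a sum of products $v_ju_i$. Put
\[
M=\sum_i\cO'u_i\cO,\qquad N_0=\sum_j\cO v_j\cO'.
\]
The bimodules $N_0M=\sum\cO(v_j\cO'u_i)\cO$ and $MN_0=\sum\cO'(u_i\cO v_j)\cO'$ are bounded, and $1\in N_0M$. By Lemma \ref{lem:bimod}, $N_0M=\cF^{-c}$ for some $c\ge0$. Put $N=\cF^cN_0\subset N_0$, so that $NM=\cO$.

The bimodule $MN$ is bounded. It is nonzero because $(MN)M=M$, and it is idempotent because $M(NM)N=MN$. By Lemma \ref{lem:bimod} it equals some $\cF'^{\,n}$, and idempotence gives $2n=n$. Hence $MN=\cO'$.

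The same lemma gives $M\cF^1N=\cF'^{\,a}$ and $N\cF'^{\,1}M=\cF^b$ for some $a,b\ge0$. Then
\[
\cF'^{\,1}=M\cF^bN=(M\cF^1N)^b=\cF'^{\,ab},
\]
so $a=b=1$. It follows that $M\cF^n=\cF'^{\,n}M$ and $\cF^nN=N\cF'^{\,n}$ for all $n\in\Z$. Therefore
\[
\bigoplus_nM\cF^n/M\cF^{n+1}\qquad\text{and}\qquad\bigoplus_n\cF^nN/\cF^{n+1}N
\]
are graded bimodules over $\gr\cA'$ and $\gr\cA$, and the pairings pass to them. The induced pairings are surjective because $NM=\cO$ and $MN=\cO'$.
\end{proof}

\begin{lem}\label{lem:isom}
Let $E$ be irreducible and non-trivial. For each $N$ there are $x,y\in J^N$ and $x',y'\in L(E)$ with $x'x=y'y=1$ and $x'y=y'x=0$.
\end{lem}

\begin{proof}
For a large $m\ge N$, each vertex $w$ is the range of two distinct paths $\alpha_w$ and $\beta_w$ of length $m$. Take $x=\sum\alpha_w$, $y=\sum\beta_w$, $x'=\sum\alpha_w^*$ and $y'=\sum\beta_w^*$, and apply \eqref{eq:ck}.
\end{proof}

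\begin{thm}\label{thm:sse}
Let $E$ and $F$ be irreducible, non-trivial graphs. The rings $\hL(E)$ and $\hL(F)$ are Morita equivalent if and only if $A_E^\flat$ and $A_F^\flat$ are strong shift equivalent.
\end{thm}

\begin{proof}
Filter $\hL(E)$ by the groups $\prod_{j\ge n}L(E)_j$. This filtration is strong and complete, its associated graded ring is $L(E)$, and it is contracting by Lemma \ref{lem:isom}.

The algebra $L(E)_0$ is ultramatricial, with stationary Bratteli diagram $A_E$. Hence $L(E)$ is cyclic, and the $e_i$ are the sums of the vertices in the cyclic classes. The corner $e_0L(E)e_0$ is generated by the paths of length $p$ in one class and their ghost paths. By the graded uniqueness theorem, $L(E)^\flat\cong L(E^\flat)$.

If $\hL(E)$ and $\hL(F)$ are Morita equivalent, Theorems \ref{thm:rigid} and \ref{thm:BD} now give the strong shift equivalence. Conversely, a strong shift equivalence makes $L(E^\flat)$ and $L(F^\flat)$ graded Morita equivalent. Then $\hL(E^\flat)$ and $\hL(F^\flat)$ are Morita equivalent, and they are full corners of $\hL(E)$ and $\hL(F)$.
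\end{proof}

\section{The filtration attached to a regular ideal}\label{sec:adic}

Throughout this section $E$ is irreducible and non-trivial, and $I$ is a regular ideal of $P=kE$. We write
\[
L=L(E),\qquad S=k^{E^0}\subset P,\qquad \Lambda=P/I,\qquad X_m=I^m/I^{m+1},\qquad X=X_1.
\]
Each $I^m$ contains a power of $J$. So it is finitely generated on both sides, and it is projective because $P$ is hereditary. Consequently $I^m\otimes_PI^n\cong I^{m+n}$ and $X_m\otimes_\Lambda X_n\cong X_{m+n}$, and each $X_m$ is projective as a left and as a right $\Lambda$-module.

For every $a\in L$ we have $aJ^n\subset P$ when $n$ is large. By \eqref{eq:ck}, $aJ^n=0$ implies $a=0$. Every $P$-linear map $f\colon I^m\to P$ is left multiplication by a unique element of $L$. Indeed, choose $n$ with $J^n\subset I^m$ and put $a=\sum_{|\alpha|=n}f(\alpha)\alpha^*$. Then $a$ and $f$ agree on $J^n$, so $(az-f(z))J^n=0$ for all $z\in I^m$. We may therefore define
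\[
\cF^n=\{a\in L: aI^m\subset I^{m+n}\text{ for all large }m\}=\bigcup_m\Hom_P(I^m,I^{m+n}).
\]
For $I=J$ this is $\bigoplus_{j\ge n}L_j$.

\begin{lem}\label{lem:strong}
The groups $\cF^n$ form a contracting strong filtration of $L$.
\end{lem}

\begin{proof}
The family is decreasing and multiplicative. It exhausts $L$, since $aI^m\subset P$ implies $a\in\cF^{-m}$. Its intersection is thus an ideal of $L$. As $0\ne I^m\subset J^m$ for all $m$, we have $I^m\ne I^{m+1}$, so $1\notin\cF^1$. Since $L$ is simple, the intersection is zero.

A dual basis of the projective module $I$ shows that $1\in\cF^1\cF^{-1}$. For the other product, let $\add M$ denote the class of direct summands of finite direct sums of copies of $M$. We have $I^{m+1}\cong I\otimes_PI^m\in\add I^m$. There are only finitely many indecomposable finitely generated projective $P$-modules, so $\add I^m=\add I^{m+1}$ for large $m$. The identity of $I^m$ is then a sum of maps that factor through $I^{m+1}$, which says that $1\in\cF^{-1}\cF^1$.

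Finally, $J^N\subset I\subset\cF^1$, so Lemma \ref{lem:isom} applies.
\end{proof}

\begin{defn}
We write $\hL_I(E)$ for the completion of $L$ with respect to this filtration, and $\gr_IL(E)$ for the associated graded ring.
\end{defn}

Put $R=\gr_IL(E)$. Since the modules $I^m$ are projective,
\begin{equation}\label{eq:Rn}
R_n=\colim_m\Hom_\Lambda(X_m,X_{m+n}),
\end{equation}
with transition maps $f\mapsto f\otimes1_X$. In particular, multiplication gives isomorphisms
\begin{equation}\label{eq:XR}
X\otimes_\Lambda R_n\cong R_{n+1}\qquad(n\in\Z).
\end{equation}

Let $W$ be the span of the edges of $E$. Every $P$-module $Z$ has the standard resolution
\begin{equation}\label{eq:std}
0\to Z\otimes_SW\otimes_SP\to Z\otimes_SP\to Z\to0.
\end{equation}

\begin{lem}\label{lem:proj}
If $m\ge1$ and $2m\ge\gldim\Lambda$, then $X_m$ is a projective $\Lambda$-bimodule. In particular $X_m\cong U_m\otimes_S\Lambda$, where $U_m$ is a finite dimensional $\Lambda$-$S$-bimodule that is projective over $\Lambda$.
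\end{lem}

\begin{proof}
Let $Z$ be a $\Lambda$-module. Then $\Tor_1^P(Z,\Lambda)=Z\otimes_PI=Z\otimes_\Lambda X$. Tensoring \eqref{eq:std} with $\Lambda$ gives an exact sequence
\[
0\to Z\otimes_\Lambda X\to Z\otimes_SW\otimes_S\Lambda\to Z\otimes_S\Lambda\to Z\to0.
\]
Hence $Z\otimes_\Lambda X_m$ is a $2m$-th syzygy of $Z$, and so it is projective. As $X_m$ is projective on the left, for every left module $Z'$ we get
\[
\Tor_1^{\Lambda^e}(X_m,Z'\otimes_kZ)\cong\Tor_1^\Lambda(Z\otimes_\Lambda X_m,Z')=0.
\]
Every simple bimodule has the form $Z'\otimes_kZ$, so $X_m$ is projective. It is therefore a direct sum of bimodules $\Lambda v\otimes_kw\Lambda$, which gives the last assertion.
\end{proof}

Let $C$ be the Cartan matrix, $C_{v,w}=\dim_kv\Lambda w$. Let $B_{v,w}$ be the multiplicity of $wP$ in $vI$. This is also the multiplicity of $w\Lambda$ in $vX$.

\begin{prop}\label{prop:K0}
The ring $R_0$ is ultramatricial. The pair $(K_0(R_0),\sigma)$ is isomorphic to the stationary limit $\colim(\Z^{E^0},B)$, with $\sigma$ acting as $B$. Moreover,
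\begin{equation}\label{eq:BCA}
1-B=C(1-A_E).
\end{equation}
\end{prop}

\begin{proof}
Take $m$ as in Lemma \ref{lem:proj}. The transition map $\End_\Lambda(X_j)\to\End_\Lambda(X_{j+m})$ factors through the matricial algebra $\End_S(X_j\otimes_\Lambda U_m)$. By \eqref{eq:Rn}, $R_0$ is ultramatricial.

The group $K_0(\End_\Lambda X_j)$ is the subgroup of $K_0(\Lambda)=\Z^{E^0}$ spanned by the indecomposable summands of $X_j$. It contains $\Z^{E^0}B^j$, and the transition maps are given by $B$. This identifies $K_0(R_0)$. If $f\in\End_\Lambda(X_j)$ is idempotent, then by \eqref{eq:Rn} the modules $fR_0$ and $fR_1$ are represented at stage $j$ by $fX_j$ and $fX_j\otimes_\Lambda X$. So $\sigma$ acts as $B$.

Finally, the $P$-module $v\Lambda$ has the two projective resolutions $vI\to vP$ and \eqref{eq:std}. Their Euler characteristics in $K_0(P)=\Z^{E^0}$ are the $v$-th rows of $1-B$ and of $C-CA_E$.
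\end{proof}

\begin{prop}\label{prop:cyclic}
The graded ring $R$ is cyclic.
\end{prop}

\begin{proof}
We first show that a nonzero ideal $\mathfrak a\subset R_0$ with $R_1\mathfrak a=\mathfrak aR_1$ equals $R_0$. Since $R_0$ is von Neumann regular, $\mathfrak a$ contains a nonzero idempotent, which comes from an idempotent of some $\End_\Lambda(X_j)$. By the Krull--Schmidt theorem, the latter is conjugate to the reduction of an idempotent of $\End_P(I^j)$. So there is a nonzero idempotent $f\in\cO=\cF^0$ whose class lies in $\mathfrak a$. Put
\[
H=\sum_{n\in\Z}\cF^nf\cF^{-n}.
\]
This is an ideal of $\cO$ with $H^2=H$ and $\cF^1H=H\cF^1$. Its image $\overline H$ in $R_0$ lies in $\mathfrak a$. Since $L$ is simple, $1\in\cF^{-c}f\cF^{-c}\subset H\cF^{-2c}$ for some $c\ge0$. Thus $\cF^{2c}\subset H$.

We claim that $H\cap\cF^1=H\cF^1$. The $R_0$-module $Z=H/H\cF^1$ satisfies $Z=Z\overline H$. By regularity, every finite subset of $\overline H$ has a right unit in $\overline H$. Hence $z\in z\overline H$ for all $z\in Z$. If $z$ is represented by an element of $H\cap\cF^1$, then $z\overline H=0$ because $\cF^1H=H\cF^1$. So $z=0$, which proves the claim.

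Now if $\cF^n\subset H$ with $n\ge1$, the claim gives $\cF^n\subset H\cF^1$, and so $\cF^{n-1}\subset H$. By descending induction $H=\cO$. Hence $\mathfrak a=R_0$.

Next, $R_0$ has only finitely many maximal ideals. Indeed, let $\mathfrak n_1,\dots,\mathfrak n_r$ be distinct ones. Then $R_0$ maps onto $\prod R_0/\mathfrak n_i$. Idempotents lift along surjections of regular rings, so $K_0(R_0)$ maps onto $\bigoplus K_0(R_0/\mathfrak n_i)$. Each summand has positive rank because $R_0/\mathfrak n_i$ is ultramatricial. By Proposition \ref{prop:K0}, $r\le\#E^0$.

The map $\mathfrak n\mapsto R_1\mathfrak nR_{-1}$ permutes the maximal ideals. The intersection of an orbit is a proper invariant ideal, so it is zero by the first part. Thus $R_0$ is the product of the simple quotients in this orbit, and they are permuted cyclically.
\end{proof}

\section{Classification of the completions}\label{sec:class}

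We keep the notation of Section \ref{sec:adic}. We first show that $\hL_I(E)$ is the Laurent series ring of a graded ring, even when $I$ is not homogeneous.

\begin{prop}\label{prop:split}
There is a filtered $k$-algebra isomorphism $\widehat R\cong\hL_I(E)$.
\end{prop}

\begin{proof}
Write $\cA=\hL_I(E)$, and let $\cF^n$ now denote its filtration. For large $m$, Lemma \ref{lem:proj} gives $\Hom_\Lambda(X_m,X_{m+n})=\Hom_S(U_m,X_{m+n})$. The functor $-\otimes_\Lambda U_m$, from $\Lambda$-bimodules to $\Lambda$-$S$-bimodules, is exact and preserves projectives. By adjunction,
\[
\Ext^i_{\Lambda^e}\bigl(Z,\Hom_S(U_m,X_{m+n})\bigr)\cong\Ext^i_{\Lambda\otimes_kS}(Z\otimes_\Lambda U_m,X_{m+n}).
\]
For $i>0$ this vanishes whenever $Z$ is projective as a left module. If $Z$ is finite dimensional, then $\Ext^i_{\Lambda^e}(Z,-)$ commutes with filtered colimits. So \eqref{eq:Rn} gives
\[
\Ext^2_{\Lambda^e}(\Lambda,R_n)=0,\qquad\Ext^1_{\Lambda^e}(X,R_n)=0\qquad(n\in\Z).
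\]

By the first equality, the homomorphism $\Lambda\to R_0$ lifts through each of the square zero extensions $\cF^0/\cF^{n+1}\to\cF^0/\cF^n$, $n\ge1$. By completeness it lifts to a $k$-algebra homomorphism $\Lambda\to\cF^0$. This makes every $\cF^n$ a $\Lambda$-bimodule. By the second equality, the map $X\to R_1$ lifts in the same way to a bimodule map $X\to\cF^1$.

Multiplication now gives maps $X\otimes_\Lambda\cF^n\to\cF^{n+1}$. Both sides are complete, since $X$ is finitely generated and projective. The associated graded maps are the isomorphisms \eqref{eq:XR}, so these maps are bijective. Iterating, we obtain isomorphisms of $\cA$-modules
\[
\mu_m\colon X_m\otimes_\Lambda\cA\to\cA,\qquad\mu_{m+1}=\mu_m\circ(1\otimes\mu_1),
\]
which map $X_m\otimes_\Lambda\cF^n$ onto $\cF^{m+n}$.

For $f\in\Hom_\Lambda(X_m,X_{m+n})$, the map $\mu_{m+n}(f\otimes1)\mu_m^{-1}$ is left multiplication by an element $\psi(f)\in\cF^n$. This assignment respects composition and the transition maps in \eqref{eq:Rn}. So it defines a $k$-algebra homomorphism $\psi\colon R\to\cA$.

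The class of $\psi(f)$ in $R_n$ and the class of $f$ have the same product with every element of $X_m$. Since $X_mR_{-m}=R_0$ by \eqref{eq:XR}, the two classes are equal. Thus $\psi$ induces the identity on associated graded rings, and it extends to an isomorphism $\widehat R\to\cA$.
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ and $F$ be irreducible, non-trivial graphs, and let $I\subset kE$ and $I'\subset kF$ be regular ideals. Then $\hL_I(E)$ and $\hL_{I'}(F)$ are Morita equivalent if and only if $(\gr_IL(E))^\flat$ and $(\gr_{I'}L(F))^\flat$ are graded Morita equivalent.
\end{thm}

\begin{proof}
Lemma \ref{lem:strong} and Proposition \ref{prop:cyclic} verify the hypotheses of Theorem \ref{thm:rigid}, which gives one implication. For the other, Proposition \ref{prop:split} and Lemma \ref{lem:corner} show that $\widehat{R^\flat}$ is a full corner of $\hL_I(E)$. The same holds for $F$, and a graded Morita equivalence passes to Laurent series rings.
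\end{proof}

\begin{coro}\label{coro:det}
The group $\coker(1-A_E)$ and the integer
\[
\delta(\hL_I(E))=\det C\cdot\det(1-A_E)
\]
depend only on the Morita class of the ring $\hL_I(E)$. In particular, suppose that $\hL_I(E)$ and $\hL_{I'}(F)$ are Morita equivalent and that $kE/I$ and $kF/I'$ have the same Cartan determinant. Then $E$ and $F$ are flow equivalent.
\end{coro}

\begin{proof}
The automorphism $\sigma$ permutes the summands of $K_0(R_0)=\bigoplus_iK_0(e_iR_0)$ cyclically. The shift $\sigma^\flat$ of $R^\flat$ is the restriction of $\sigma^p$ to one summand. Hence $1-\sigma$ and $1-\sigma^\flat$ have isomorphic cokernels, and they have the same determinant after tensoring with $\Q$. By Theorem \ref{thm:main}, this cokernel and this determinant are Morita invariants of $\hL_I(E)$.

By Proposition \ref{prop:K0}, they are $\coker(1-B)$ and $\det(1-B)$. Now use \eqref{eq:BCA} and the fact that $C$ is invertible over $\Z$. The last assertion follows from Franks' theorem.
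\end{proof}

Recall that a finite dimensional $k$-algebra is \emph{elementary} if its quotient by the radical is a product of copies of $k$.

\begin{coro}\label{coro:cartan}
The following statements are equivalent.
\begin{itemize}
\item[i)] Every elementary $k$-algebra of finite global dimension has Cartan determinant $1$.
\item[ii)] For every irreducible, non-trivial graph $E$, the Morita invariant $\delta$ takes the same value on all completions of $L(E)$ along regular ideals of $kE$.
\end{itemize}
\end{coro}

\begin{proof}
That i) implies ii) is clear. For the converse, present a given elementary algebra of finite global dimension as a quotient of a path algebra. Add edges that map to zero until the graph $E$ is irreducible and non-trivial. After adding sufficiently many loops at every vertex, we also have $\det(1-A_E)\ne0$. The kernel $I$ is regular, and the equality $\delta(\hL_I(E))=\delta(\hL_J(E))$ says that $\det C=1$.
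\end{proof}

\section{Global dimension two and flow equivalence}\label{sec:flow}

In global dimension at most two, the graded ring $R$ is again a Leavitt path algebra.

\begin{prop}\label{prop:two}
Let $E$ be irreducible and non-trivial, and let $I$ be a regular ideal with $\gldim kE/I\le2$. Let $E_I$ be the graph with adjacency matrix $B=1-C(1-A_E)$. Then $\gr_IL(E)\cong L(E_I)$ as graded algebras, and $\hL_I(E)\cong\hL(E_I)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:proj}, $X=\bigoplus_b\Lambda b\Lambda$ for finitely many elements $b\in s(b)Xr(b)$, where $s(b)$ and $r(b)$ are vertices and $\Lambda b\Lambda\cong\Lambda s(b)\otimes_kr(b)\Lambda$. Choose a basis of each space $v\Lambda w$. For each $b$ and each basis element $\lambda\in v\Lambda s(b)$, regard the pair $g=(\lambda,b)$ as an edge from $v$ to $r(b)$, and put $z_g=\lambda b$. Then $X=\bigoplus_gz_g\Lambda$, with $z_g\Lambda\cong r(g)\Lambda$. So these edges form the graph $E_I$.

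By \eqref{eq:XR}, every element of $R$ can be written uniquely as $\sum_gz_ga_g$ with $a_g\in r(g)R$. Write $1=\sum_gz_gz_g^*$, with $z_g^*\in r(g)R_{-1}$. Uniqueness gives
\[
z_g^*z_h=\delta_{g,h}\,r(g),\qquad z_g^*s(g)=z_g^*,\qquad v=\sum_{s(g)=v}z_gz_g^*.
\]
We obtain a graded homomorphism $L(E_I)\to R$. No vertex lies in $\cF^1$, because $vI^m\ne vI^{m+1}$ for all $m$. So the homomorphism is injective.

For $a\in\Lambda$, the element $az_g=(a\lambda)b$ is a $k$-linear combination of the $z_h$. Hence $a=\sum_gaz_gz_g^*$ lies in the image. By \eqref{eq:Rn}, $R$ is spanned by the elements $z_\gamma az_\beta^*$, where $a\in\Lambda$ and $\gamma,\beta$ are paths of $E_I$. So the homomorphism is surjective. The last assertion follows from Proposition \ref{prop:split}.
\end{proof}

\begin{thm}\label{thm:flow}
Let $E$ and $F$ be irreducible, non-trivial graphs. The following statements are equivalent.
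\begin{itemize}
\item[i)] The graphs $E$ and $F$ are flow equivalent.
\item[ii)] There are an irreducible, non-trivial graph $G$ and regular ideals $I,I'\subset kG$, with quotients of global dimension at most two, such that $\hL(E)$ is Morita equivalent to $\hL_I(G)$ and $\hL(F)$ is Morita equivalent to $\hL_{I'}(G)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume ii). By Zacharia's theorem \cite{zacharia}, $kG/I$ and $kG/I'$ have Cartan determinant $1$. So do $kE/J$ and $kF/J$. By Corollary \ref{coro:det}, both $E$ and $F$ are flow equivalent to $G$.

Assume i). As in the work of Parry and Sullivan \cite{PS}, the edge shifts of $E$ and $F$ are the return maps to two disjoint cross sections of one flow. The return map to their union is again an irreducible shift of finite type, and both sections are clopen in it. After passing to a higher block presentation, we obtain an irreducible, non-trivial graph $G$ and subsets $H,H'\subset G^0$ with two properties. Each subset meets every cycle. The first return graphs $G_H$ and $G_{H'}$ have edge shifts conjugate to those of $E$ and $F$, so their adjacency matrices are strong shift equivalent to $A_E$ and $A_F$.

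Let $I\subset kG$ be generated by the edges with range in $H$. Then $kG/I$ is the path algebra of an acyclic graph. Hence $I$ is regular and $\gldim kG/I\le1$. In the proof of Proposition \ref{prop:two}, we may take the $b$ to be the edges with range in $H$, and the $\lambda$ to be the paths that contain no such edge. The edges of $G_I$ are then the paths of $G$ whose last edge is the only one with range in $H$.

The graph $G_I$ has no sinks, all of its edges end in $H$, and its restriction to $H$ is $G_H$. Therefore $L(G_H)$ is the corner of $L(G_I)$ at the full idempotent $\sum_{v\in H}v$. It follows that $\hL_I(G)\cong\hL(G_I)$ is Morita equivalent to $\hL(G_H)$. By Theorem \ref{thm:BD}, the latter is Morita equivalent to $\hL(E)$. The same construction applied to $H'$ gives $I'$.
\end{proof}

\end{document}
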